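\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ket}[1]{{|#1\rangle}}
\newcommand{\slh}{\widehat{\mathfrak{sl}}}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\B}{\mathcal B}
\newcommand{\W}{\mathcal W}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ch}{\operatorname{ch}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Burge conditions and coset minimal models]
{Burge conditions and coset minimal models: Characters and bases}
\author{Claude}
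\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Manabe's conjecture, which expresses the generating function of
$N$-tuples of $n$-coloured partitions with Burge conditions through the
characters of the $n$-th parafermion $\W_N$ minimal models, and we extend it
from integer levels to all admissible levels. We also show that the
corresponding modules have bases labeled by these tuples, unitriangular with
respect to the basis of free fermions.
\end{abstract}

\maketitle

\section{Introduction}
The AGT correspondence for $U(N)$ instantons on $\C^2/\Z_n$, see \cite{BeF},
\cite{NT}, involves the algebra
$$
\mathcal A=\mathcal H\oplus(\slh_n)_N\oplus
\frac{(\slh_N)_n\oplus(\slh_N)_{\kappa-N}}{(\slh_N)_{\kappa+n-N}},
$$
where $\mathcal H$ is a Heisenberg algebra and the outer subscripts are levels.
The coset is called the $n$-th parafermion $\W_N$ algebra. For generic $\kappa$
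the states are counted by $N$-tuples of partitions whose boxes carry $n$
colours. The minimal models occur at $\kappa=p/u$, where $p\geq N$ and
$u\geq1$ are coprime. They include all $\W_N$ minimal models ($n=1$) and all
super-Virasoro minimal models ($N=n=2$). At these values null states appear,
and one expects to remove them by imposing the Burge conditions
\begin{equation}\label{burge}
\la^{(a)}_i\geq\la^{(a+1)}_{i+r_a-1}-s_a+1,\qquad a=1,\dots,N,\quad i\geq1,
\end{equation}
in which $\la^{(N+1)}=\la^{(1)}$ and $r_a,s_a$ are positive integers with sums
$p$ and $p+nu$.

For $n=1$ the count is known. These tuples were enumerated in \cite{B},
\cite{GK}, and their generating function was identified with a minimal $\W_N$
character in \cite{FFJMM}, see also \cite{FW}. For general $n$, Foda, Macleod,
Manabe and Welsh \cite{FMMW} treated $\kappa=N$, where the coset is trivial,
by means of \cite{DJKMO}. Manabe \cite[Conjecture 3.5]{M} conjectured that for
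every integer $\kappa\geq N$ the generating function decomposes into products
of $\slh_n$ characters and minimal coset characters, and checked this in
examples. We are not aware of an earlier proof.

In this paper we prove the conjecture together with its analog for all
denominators $u$, see Theorem \ref{char thm} and Corollary \ref{manabe}. The
ingredients are classical: the involution of \cite{GK} on paths on a cylinder,
and the character formula of Kac and Wakimoto \cite{KW1}.

We then pass from characters to vector spaces. A minimal model module of
$\mathcal A$ is a space of singular vectors in the tensor product of an
admissible $\slh_N$-module with the Fock space of $Nn$ fermions, and it embeds
in the Fock space. We prove that the coefficients of the tuples satisfying
\eqref{burge} are coordinates on this subspace, see Theorem \ref{basis thm}.
For $u=1$ the subspace is cut out by powers of Chevalley generators, and the
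statement is close to the crystal theory of Fock spaces \cite{U2}, \cite{T},
\cite{G}. For $u>1$ one of the equations comes from a
Malikov--Feigin--Fuchs vector \cite{MFF}, and a different argument is needed.

We use a triangular operator whose eigenvectors are labeled by tuples of
partitions. It is a fermionic version of the Calogero--Sutherland type
operators of \cite{U1}, \cite{AFLT}, \cite{BBT}. The principle that a part of
such an eigenbasis survives at a resonance is used in \cite{FFJMM} for quantum
toroidal $\mathfrak{gl}_1$, see also \cite{BMRT}. At a minimal model several
resonances occur at once, and our operator no longer separates the tuples. We
therefore use the eigenvectors only at the generic point of one resonance, and
reach the special point with the dynamical Weyl group \cite{EV}.

Section \ref{def sec} contains the definitions. Section \ref{char sec} is
devoted to characters. In Section \ref{op sec} we introduce the triangular
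operator and study its behaviour under reflections. In Section \ref{res sec}
we construct the bases.

\section{Coloured partitions and cosets}\label{def sec}
We fix integers $N\geq2$ and $n\geq1$. We write $Q\subset\Z^N$ for the lattice
of vectors with zero sum, and $|c|^2=\sum_{a=1}^Nc_a^2$.

\subsection{States}
A {\it state} is a sequence $S=(S_a)_{a\in\Z}$ of sets of the form
$$
S_a=\{c_a+\la^{(a)}_i-i\mid i\geq1\}\subset\Z,\qquad S_{a+N}=S_a-n,
$$
where $c_a\in\Z$ and $\la^{(a)}$ is a partition. We call
$c=(c_1,\dots,c_N)$ the {\it charge} and $c_1+\dots+c_N$ the {\it total charge}
of $S$. The boxes of $S$ are the triples $(a;i,j)$ with $1\leq a\leq N$ and
$1\leq j\leq\la^{(a)}_i$. Such a box has {\it content} $c_a-i+j$, and its
{\it colour} is the content modulo $n$.

Let $x_m$, $m\in\Z/n\Z$, be variables of degree one, and let
$t=x_0\cdots x_{n-1}$. Denote by $x^S$ the product of the $x_m$ over the colours
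of all boxes of $S$. Define $y_m$, $m\in\Z$, by $y_0=1$ and $y_m=x_my_{m-1}$,
so that $y_{m+n}=ty_m$. Set
$$
\wt S=\prod_{a=1}^N\Bigl(\prod_{m\in S_a,\ m\geq0}y_m
\prod_{m\notin S_a,\ m<0}y_m^{-1}\Bigr).
$$
Adding a box of content $m$ replaces an element $m-1$ by $m$. Hence
$\wt S=\omega_c\,x^S$, where $\omega_c$ is the weight of the state of charge
$c$ without boxes. The degree of $\omega_c$ is $\sum_a c_a(c_a-1)/2$. Let $Z_c$
be the sum of $\wt S$ over all states of charge $c$.

\begin{lem}\label{Z lem}
The series $t^{-|c|^2/2n}Z_c$ does not change when $c$ is permuted or is
translated by an element of $nQ$.
\end{lem}
\begin{proof}
The claim about permutations is clear. The ratio $Z_c/\omega_c$ depends only on
$c$ modulo $n$. Increasing $c_a$ by $n$ multiplies $\omega_c$ by
$t^{c_a}y_0\cdots y_{n-1}$. Therefore
$\omega_{c+n\alpha}=t^{(c,\alpha)+n|\alpha|^2/2}\omega_c$ for $\alpha\in Q$.
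\end{proof}

\subsection{Burge conditions}
A {\it parameter} is a sequence $z=(z_a)_{a\in\Z}$ of complex numbers such that
$\kappa=z_a-z_{a+N}$ is independent of $a$. A state and a parameter define the
paths
$$
\pi_a(m)=z_a+\#\{m'\in S_a\mid m'\geq m\},\qquad a,m\in\Z.
$$

Fix coprime integers $p\geq N$, $u\geq1$, and put $p'=p+nu$. Fix positive
integers $r_1,\dots,r_N$ with sum $p$ and $s_1,\dots,s_N$ with sum $p'$. Choose
$\xi,\eta\in\Z^N$ with
$$
\xi_a-\xi_{a+1}=r_a,\qquad \eta_a-\eta_{a+1}=s_a,\qquad a=1,\dots,N-1.
$$
We regard $\xi$ as a parameter with $\kappa=p/u$, and $\eta$ as a parameter
with $\kappa=p'/u$. A {\it Burge state} is a state of charge $\eta-\xi$ which
satisfies \eqref{burge}. Let $\ell$ be the total charge of these states, and
let
$$
X^{\xi,\eta}=\sum_{S\ \mathrm{Burge}}x^S.
$$

\begin{lem}\label{path lem}
Let $z=\xi$. A state of charge $\eta-\xi$ is a Burge state if and only if
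$$
\pi_1(m)>\pi_2(m)>\dots>\pi_N(m)>\pi_{1+uN}(m)\qquad\text{for all }m\in\Z.
$$
\end{lem}
\begin{proof}
Let $b=a+1$ if $a<N$, and $b=1+uN$ if $a=N$. Then $z_a-z_b=r_a$ and
$c_a-c_b=s_a-r_a$. The inequality $\pi_a>\pi_b$ says that for every $i$ the
$i$-th largest element of $S_a$ is not less than the $(i+r_a-1)$-th largest
element of $S_b$. This is \eqref{burge}.
\end{proof}

\subsection{Multiplicity spaces}
Let $\F=\bigoplus_c\F_c$ be the fermionic Fock space with basis $\ket S$, where
$S$ runs over the states of total charge $\ell$ and $c$ is the charge. It is
graded by $\wt$, with finite-dimensional components. The operator $\psi_{a,m}$
inserts $m$ in $S_a$, the operator $\psi^*_{a,m}$ removes it, and
$\psi_{a+N,m}=\psi_{a,m+n}$, $\psi^*_{a+N,m}=\psi^*_{a,m+n}$. For $k\in\Z/N\Z$
the operators
$$
e_k=\sum_m\psi_{k,m}\psi^*_{k+1,m},\qquad
f_k=\sum_m\psi_{k+1,m}\psi^*_{k,m}
$$
are the Chevalley generators of an integrable action of $\slh_N$ of level $n$.
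This action commutes with an action of $\mathcal H\oplus(\slh_n)_N$, see
\cite{F}. The positive real roots of $\slh_N$ are
$\alpha_{ab}=\alpha_a+\dots+\alpha_{b-1}$, where $a<b$ and $a\not\equiv b$
modulo $N$.

For a parameter $z$, let $L(z)$ be the irreducible highest weight
$\slh_N$-module with Dynkin labels $z_k-z_{k+1}-1$. Its level is $\kappa-N$. A
root $\alpha_{ab}$ is {\it integral} for $z$ if $z_a-z_b\in\Z$.

The {\it top coefficient} of a vector of $L(z)\otimes\F$ is the element of $\F$
which multiplies the highest vector of $L(z)$. Since $L(z)$ is irreducible, a
singular vector is determined by its top coefficient. Let $\K(z)\subset\F$ be
the space of top coefficients of singular vectors, and set
$$
\M^{\xi,\eta}=\K(\xi)\cap\F_{\eta-\xi}.
$$
The module $L(\xi)$ is admissible. By \cite{KW2}, its tensor product with an
integrable highest weight module is a direct sum of admissible modules. Thus
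$\M^{\xi,\eta}$ is the multiplicity space of $L(\eta)$ in $L(\xi)\otimes\F$.
This is the minimal model module of $\mathcal A$ with labels $r,s$.

\section{Characters}\label{char sec}
In this section we show that $X^{\xi,\eta}$ is the character of
$\M^{\xi,\eta}$ and decompose it.

\subsection{Alternating sums}
The entries of $\xi$ are distinct modulo $p$. Hence each $\xi'$ in the orbit
$\mathfrak S_N\xi+pQ$ has a well-defined sign $\epsilon(\xi')$, that of the
permutation. Put
$$
E(\xi')=\frac u{2p}\bigl(|\xi'|^2-|\xi|^2\bigr),\qquad
\Theta_{p,u}(\xi)=\sum_{\xi'}\epsilon(\xi')\,t^{E(\xi')}e^{\xi'}.
$$
Let $\rho=(N-1,\dots,1,0)$. The formula of \cite{KW1} reads
\begin{equation}\label{KW}
\ch L(\xi)=\Theta_{p,u}(\xi)/\Theta_{N,1}(\rho),
\end{equation}
where $t$ records the homogeneous degree, counted from the highest vector.
For $u=1$ it is the Weyl--Kac formula.

Consider a series $G=\sum_cG_ce^c$, where $c$ has total charge $\ell$, whose
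degrees are bounded below and which has finitely many terms of each degree. We
say that $G$ has {\it level $n$} if $t^{-|c|^2/2n}G_c$ is invariant under
$\mathfrak S_N\ltimes nQ$. Examples are the characters of integrable highest
weight modules of level $n$ and, by Lemma \ref{Z lem}, the series
$Z=\sum_cZ_ce^c=\ch\F$. Set
$$
B^{\xi,\eta}(G)=\sum_{\xi'}\epsilon(\xi')\,t^{E(\xi')}G_{\eta-\xi'}.
$$

\begin{lem}\label{theta lem}
If $G$ has level $n$, then
$\Theta_{p,u}(\xi)\,G=\sum_\eta B^{\xi,\eta}(G)\,\Theta_{p',u}(\eta)$, where the
sum is over all $\eta$ with $\eta_1>\dots>\eta_N>\eta_1-p'$.
\end{lem}
\begin{proof}
For arbitrary $\eta\in\Z^N$, the coefficient of $e^\eta$ on the left is
$B^{\xi,\eta}(G)$. We have
\begin{equation}\label{square}
\frac{u|\xi'|^2}{2p}+\frac{|\eta-\xi'|^2}{2n}-\frac{u|\eta|^2}{2p'}
=\frac{|p'\xi'-p\eta|^2}{2npp'}.
\end{equation}
For $\alpha\in Q$, the substitution
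$(\xi',\eta)\mapsto(\xi'+p\alpha,\eta+p'\alpha)$ preserves the right hand side
of \eqref{square} and translates $\eta-\xi'$ by $nu\alpha$. Therefore
$t^{-u|\eta|^2/2p'}B^{\xi,\eta}(G)$ is invariant under translations of $\eta$
by $p'Q$. It is also skew-symmetric in $\eta$. Collecting the terms into orbits
of $\mathfrak S_N\ltimes p'Q$, we obtain the lemma.
\end{proof}

\subsection{The bosonic formula}
The next proof adapts the involution of \cite{GK} to coloured boxes.

\begin{prop}\label{bosonic}
We have $\omega_{\eta-\xi}X^{\xi,\eta}=B^{\xi,\eta}(Z)$.
\end{prop}
\begin{proof}
The right hand side is the sum of $\epsilon(\xi')t^{E(\xi')}\wt S$ over pairs
$(\xi',S)$, where $S$ has charge $\eta-\xi'$. Encode such a pair by the paths
$$
\gamma_a(m)=\xi'_a+\#\{m'\in S_a\mid m'\geq m\},\qquad a=1,\dots,N,
$$
extended to all $a\in\Z$ by $\gamma_{a+N}(m)=\gamma_a(m+nu)-p$. For $m\ll0$ we
have $\gamma_a(m)-\gamma_{a+1}(m)=s_a>0$. Call $pm-nuh$ the {\it time} of a
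point $(m,h)$. Time increases strictly along each path, and it is preserved by
the translation which takes $\gamma_a$ to $\gamma_{a+N}$.

Suppose that some $\gamma_a$ meets $\gamma_{a+1}$. Among such meetings with
$1\leq a\leq N$ take those of least time, and among them the one with least
$a$. Exchange the parts of $\gamma_a$ and $\gamma_{a+1}$ which follow this
point, and do the same with all their translates. No path changes up to the
chosen time, so this operation is an involution.

If $a<N$, the involution exchanges $\xi'_a$ with $\xi'_{a+1}$ and preserves
$\wt S$. If $a=N$, put $d=\xi'_N-\xi'_1+p$. Then $(\xi'_1,\xi'_N)$ becomes
$(\xi'_N+p,\xi'_1-p)$, so $E(\xi')$ increases by $ud$. The exchanged part of
$\gamma_{N+1}$ has $d$ more descents than that of $\gamma_N$. An element passing
from $S_1$ to $S_N$ decreases by $nu$, and an element passing from $S_N$ to
$S_1$ increases by $nu$. Hence $\wt S$ is multiplied by $t^{-ud}$. In both cases
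the sign changes, and the two terms cancel.

The difference $\gamma_a-\gamma_{a+1}$ changes by at most one at each step, so
in the remaining terms $\gamma_a>\gamma_{a+1}$ for all $a$. Then
$\xi'_1>\dots>\xi'_N>\xi'_1-p$, which forces $\xi'=\xi$. By Lemma
\ref{path lem}, these terms correspond to the Burge states.
\end{proof}

\subsection{Decomposition into coset characters}
Let
$$
P_\ell=\{\mu\in\Z^N\mid\mu_1\geq\dots\geq\mu_N\geq\mu_1-n,\quad
\mu_1+\dots+\mu_N=\ell\}.
$$
For $\mu\in P_\ell$, let $V(\mu)$ be the integrable $\slh_N$-module of level $n$
whose highest weight has finite part $\mu$. By \eqref{KW} and Lemma
\ref{theta lem}, the series
$$
b^{\xi,\eta}_\mu(t)=B^{\xi,\eta}(\ch V(\mu))
$$
is the graded multiplicity of $L(\eta)$ in $L(\xi)\otimes V(\mu)$. These series
are the minimal characters of the parafermion $\W_N$ algebra.

Let $\La_m$ and $\beta_m$, $m\in\Z/n\Z$, be the fundamental weights and the
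simple roots of $\slh_n$. For $c\in\Z^N$ put $\La(c)=\sum_{a=1}^N\La_{c_a}$.
Denote by $Y_\mu$ the series $X^{\rho,\rho+\mu}$ for $p=N$, $u=1$. It is known
from \cite{DJKMO}, see \cite[Corollary 5.5]{FMMW}, that
\begin{equation}\label{Y}
(t)_\infty Y_\mu=e^{-\La(\mu)}\ch L_{\slh_n}(\La(\mu)),\qquad
x_m=e^{-\beta_m}.
\end{equation}
Here $(t)_\infty=\prod_{j\geq1}(1-t^j)$, and for $n=1$ the right hand side is
$1$.

\begin{thm}\label{char thm}
We have
$$
\ch\M^{\xi,\eta}=\omega_{\eta-\xi}X^{\xi,\eta}
=\sum_{\mu\in P_\ell}b^{\xi,\eta}_\mu(t)\,\omega_\mu Y_\mu.
$$
\end{thm}
\begin{proof}
By \eqref{KW} and Lemma \ref{theta lem}, the graded multiplicity of $L(\eta)$
in $L(\xi)\otimes\F$ is $B^{\xi,\eta}(Z)$. Thus the first equality is
Proposition \ref{bosonic}. For $p=N$, $u=1$, Lemma \ref{theta lem} and
Proposition \ref{bosonic} give
$$
\Theta_{N,1}(\rho)\,Z=\sum_{\mu\in P_\ell}\omega_\mu Y_\mu\,
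\Theta_{N+n,1}(\rho+\mu),
$$
that is, $Z=\sum_\mu\omega_\mu Y_\mu\ch V(\mu)$. Applying $B^{\xi,\eta}$ we
obtain the second equality.
\end{proof}

We rewrite this in the normalization of \cite{M}. Let $n\geq2$ and
$c=\eta-\xi$. For a weight $\La=\sum_md_m\La_m$ put
$$
\zeta^\La=\prod_{m=1}^{n-1}\zeta_m^{d_m},\qquad
w_\La=\sum_{m=1}^{n-1}\frac{m(n-m)}{2n}\,d_m.
$$
Substitute $x_m=t^{1/n}\zeta^{-\beta_m}$. The Burge-reduced generating function
is $\widehat X=(t)_\infty\zeta^{\La(c)}X^{\xi,\eta}$. Let $\Delta_\mu$ and
$\Delta_\La$ be the conformal weights of $V(\mu)$ and $L_{\slh_n}(\La)$. Let
$\chi_\La$ be the character of $L_{\slh_n}(\La)$ in which a vector of weight
$\La'$ contributes $t^{L_0-w_{\La'}}\zeta^{\La'}$. Finally, set
$$
C^{\xi,\eta}_\mu(t)=t^{\Delta_\mu-|\bar c|^2/2n}\,b^{\xi,\eta}_\mu(t),
\qquad |\bar c|^2=|c|^2-\ell^2/N.
$$

\begin{cor}\label{manabe}
We have $\widehat X=\sum_{\mu\in P_\ell}C^{\xi,\eta}_\mu(t)\,\chi_{\La(\mu)}$.
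\end{cor}
\begin{proof}
After the substitution, $y_m=t^{m/n}\zeta^{\La_{m+1}-\La_m-\La_1+\La_0}$. Hence
$$
\omega_\mu/\omega_c=t^{(|\bar\mu|^2-|\bar c|^2)/2n}\zeta^{\La(\mu)-\La(c)}.
$$
Let $\La=\La(\mu)$. By \eqref{Y},
$(t)_\infty\zeta^\La Y_\mu=t^{w_\La-\Delta_\La}\chi_\La$. It remains to check
that
$$
\Delta_\mu+\Delta_\La=|\bar\mu|^2/2n+w_\La.
$$
Adding $(1,\dots,1)$ to $\mu$ rotates the Dynkin labels of $\La$. This preserves
$\Delta_\La-w_\La$, which depends only on the distance from $\La$ to the
barycentre of the alcove. So we may assume $\mu_N=0$. Then $\mu$ is a partition
of some integer $j$, and $\La$ corresponds to the transposed partition. The sums
of contents in the two Casimir eigenvalues cancel, and
$\Delta_\mu+\Delta_\La=j/2-j^2/2Nn$. The right hand side has the same value,
since $w_\La=\sum_a\mu_a(n-\mu_a)/2n$.
\end{proof}

For $u=1$, formula \eqref{square} identifies $C^{\xi,\eta}_\mu$ with the minimal
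model character of \cite[Section 3.1]{M}. The weight $\La(\mu)$ is the dual
weight of \cite[Section 3.2]{M}, with the integer called $f$ there taken to be
$\ell$. Thus Corollary \ref{manabe} is the decomposition conjectured in
\cite{M}.

\section{A triangular operator}\label{op sec}
In this section the parameter $z$ is arbitrary. All arguments take place in
finite-dimensional components of $\F$ of fixed weight $\wt$.

\subsection{Eigenvectors}
For integers $a<b$ and $m>m'$, set
$$
R(a,b;m,m')=\psi_{b,m}\psi^*_{a,m}\psi_{a,m'}\psi^*_{b,m'}.
$$
Here $a\equiv b$ modulo $N$ is allowed. If $R(a,b;m,m')\ket S=\pm\ket{S'}$, we
say that $S'$ is obtained from $S$ by a {\it move}. A move transfers boxes of
contents $m'+1,\dots,m$ from $S_a$ to $S_b$, so it preserves the charge and
$\wt$. We write $S'\succ S$ if $S'$ is obtained from $S$ by one or more moves.

For a real sequence $\theta$ with $\theta_{a+N}=\theta_a+n$, and for a parameter
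$z$, define the following sums over the boxes $(a;i,j)$ of $S$:
$$
\deg_\theta S=\sum(\theta_a+c_a-i+j),\qquad
D_S(z)=\sum\Bigl(z_a+i-\frac\kappa n(c_a-i+j)\Bigr).
$$
The summands are unchanged under $a\mapsto a+N$. A move increases $\deg_\theta$
by $(\theta_b-\theta_a)(m-m')$. Taking $\theta$ strictly increasing, we see that
$\succ$ is a partial order. We also have
\begin{equation}\label{shift}
D_S(z-\tau\theta)=D_S(z)-\tau\deg_\theta S,\qquad\tau\in\C.
\end{equation}

Let $D(z)\ket S=D_S(z)\ket S$, and set
$$
H(z)=D(z)-T,\qquad
T=\sum_{a=1}^N\ \sum_{b>a}\ \sum_{m>m'}(m-m')\,R(a,b;m,m').
$$
Two given states are related by finitely many moves, so $T$ is well-defined. By
\eqref{shift}, the functions $D_S$ and $D_{S'}$ are distinct if $S'\succ S$.
Therefore $H(z)$ has a unique eigenvector
$$
J_S(z)=\ket S+\sum_{S'\succ S}J_{S,S'}(z)\ket{S'}
$$
with coefficients rational in $z$. Its eigenvalue is $D_S(z)$.

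\subsection{Restriction to $\slt$}\label{sl2 sec}
Fix $k$, and consider the algebra $\slt$ generated by $e=e_k$ and $f=f_k$. Write
$e^{(m)}=\psi_{k,m}\psi^*_{k+1,m}$ and $f^{(m)}=\psi_{k+1,m}\psi^*_{k,m}$. Let
$\sigma$ exchange $k+jN$ with $k+1+jN$ for all $j\in\Z$. It acts on states,
charges and parameters, and $D_{\sigma S}(\sigma z)=D_S(z)$.

A {\it block} is the set of all states with given $S_k\cup S_{k+1}$, given
$S_k\cap S_{k+1}$ and given $S_a$ for $a\not\equiv k,k+1$. Its span $W$ is a
tensor product of copies of $\C^2$, one for each $m$ which lies in exactly one
of $S_k$, $S_{k+1}$. We order the factors by decreasing $m$.

The moves with $(a,b)=(k,k+1)$ are called {\it inner}. They contribute to $T$
the operator
$$
T^{\rm in}=\sum_{m>m'}(m-m')f^{(m)}e^{(m')}.
$$
Put $T^{\rm out}=T-T^{\rm in}$ and $H^{\rm in}(z)=D(z)-T^{\rm in}$. Choose
$\theta$ with $\theta_k=\theta_{k+1}$ and $\theta_a<\theta_{a+1}$ for
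$a\not\equiv k$, and call $\deg_\theta$ the {\it $k$-degree}. It is preserved by
$\sigma$ and by inner moves, and it is increased by all other moves. It is
constant on the states of given charge in a block.

Let $y=z_k-z_{k+1}$, and let $M_y$ be the Verma module of $\slt$ with highest
vector $v_y$ of weight $y-1$. Let $C_m$ be the Casimir element $(h+1)^2/4+fe$,
acting on the product of $M_y$ with those factors of $W$ whose index is at least
$m$. It preserves the space of singular vectors of $M_y\otimes W$. On a singular
vector, the part of $e$ which occurs in $C_m$ acts as $-\sum_{m'<m}e^{(m')}$.
Hence $C_m$ acts on top coefficients by
\begin{equation}\label{casimir}
C_m=\tfrac14\bigl(\pi_k(m)-\pi_{k+1}(m)\bigr)^2
-\sum_{m_1\geq m>m_2}f^{(m_1)}e^{(m_2)}.
\end{equation}
The same holds if $M_y$ is replaced by its irreducible quotient.

\begin{lem}\label{split lem}
The operator $T^{\rm out}$ commutes with $e$ and $f$. On the states of given
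charge in a block, $H^{\rm in}(z)$ differs from $\sum_{|m|\leq L}C_m$ by a
scalar, provided $L$ is large. The scalar is the same for $(z,c)$ and
$(\sigma z,\sigma c)$.
\end{lem}
\begin{proof}
Partition $\Z$ into the orbits of $\sigma$. For every orbit $I$, the sum
$\sum_{a\in I}\psi_{a,m}\psi^*_{a,m'}$ commutes with $e$ and $f$. Since
$R(a,b;m,m')=-\psi_{b,m}\psi^*_{b,m'}\psi_{a,m'}\psi^*_{a,m}$, the operator
$T^{\rm out}$ is a linear combination of products of two such sums. This proves
the first claim.

By \eqref{casimir}, the off-diagonal part of $\sum C_m$ is $-T^{\rm in}$. Adding
a box $(a;i,j)$ of content $m$ raises $\pi_a(m)$ from $z_a+i-1$ to $z_a+i$ and
changes no other value of $\pi_a$. Thus, for given charge, the sum of
$z_a+i-1/2$ over the boxes of $\la^{(a)}$ equals
$\frac12\sum_{|m|\leq L}\pi_a(m)^2$ plus a constant. On the states under
consideration, the function $\pi_k+\pi_{k+1}$, the number of boxes and the sum
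of the contents are all fixed. Hence the diagonal parts differ by a scalar. Both
diagonal parts are invariant under $(S,z)\mapsto(\sigma S,\sigma z)$, which
gives the last claim.
\end{proof}

Let $v_\pm$ be the standard basis of $\C^2$. There are intertwiners
$M_{y\pm1}\to M_y\otimes\C^2$ given by
\begin{equation}\label{CG}
v_{y+1}\mapsto v_y\otimes v_+,\qquad
v_{y-1}\mapsto v_y\otimes v_--\frac1{y-1}\,fv_y\otimes v_+.
\end{equation}
Given a state $S$, compose them along the values of $\pi_k-\pi_{k+1}$. We obtain
a singular vector of $M_y\otimes W$. Let $G_S(z)$ be its top coefficient. With a
suitable choice of sign, $G_S$ is $\ket S$ plus a combination of states obtained
from $S$ by inner moves. It is an eigenvector of each $C_m$, with eigenvalue
$(\pi_k(m)-\pi_{k+1}(m))^2/4$. If $y\notin\Z$, then all $G_S(z)$ are defined,
and these eigenvalues distinguish the states of a block.

By Lemma \ref{split lem}, $G_S$ is an eigenvector of $H^{\rm in}$. A
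unitriangular eigenvector of $H^{\rm in}$ is unique for generic $z$, so
\begin{equation}\label{initial}
J_S=G_S+(\text{terms of larger $k$-degree}).
\end{equation}

\subsection{Reflections}
For $y\notin\Z$, define $A(z):\F_c\to\F_{\sigma c}$ by
\begin{equation}\label{A}
A(z)=\sum_{j\geq\max(0,-h)}\binom{y+h}{j+h}
\frac{(-1)^jf^{j+h}e^j}{j!\,(y-1)(y-2)\cdots(y-j)},\qquad h=c_k-c_{k+1}.
\end{equation}
Up to normalization, this is an operator of the dynamical Weyl group \cite{EV}.

We need the Enright functor for non-integral weights, see \cite[Section 2]{KT}.
Let $y\notin\Z$. Then $f$ is injective on $L(z)$, and the space
$f^y\C[f^{\pm1}]\otimes_{\C[f]}L(z)$ is an $\slh_N$-module, the commutation
relations with powers of $f$ being continued polynomially in the exponent. The
vectors killed by a power of $e$ form a submodule isomorphic to $L(\sigma z)$.
Its highest vector is obtained by applying $f^y$ to that of $L(z)$.

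\begin{lem}\label{refl lem}
For $y\notin\Z$, the operator $A(z)$ is invertible, preserves the $k$-degree and
maps $\K(z)$ into $\K(\sigma z)$. There are rational functions $d_S(y)$, finite
and non-zero for $y\notin\Z$, such that
$$
A(z)G_S(z)=d_S(y)G_{\sigma S}(\sigma z),\qquad
A(z)J_S(z)=d_S(y)J_{\sigma S}(\sigma z).
$$
The second formula is an identity of rational functions of $z$.
\end{lem}
\begin{proof}
For $\varphi\in\F_c$, the unique $\slt$-singular vector of $M_y\otimes\F$ with
top coefficient $\varphi$ is
\begin{equation}\label{sing}
v=\sum_{j\geq0}\frac{(-1)^j}{j!\,(y-1)\cdots(y-j)}\,f^jv_y\otimes e^j\varphi.
\end{equation}
Let $f^\tau$ act on a tensor product as
$\sum_i\binom\tau if^{\tau-i}\otimes f^i$. Its commutation relations with the
Lie algebra and with the $C_m$ are the same as for $\tau\in\Z_{\geq0}$, since
they are polynomial in $\tau$. Hence $f^{y+h}v$ is a singular vector of
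$M_{-y}\otimes\F$, where $v_{-y}=f^yv_y$. Its top coefficient is
$A(z)\varphi$. The inverse map is given by $f^{-y-h}$. Thus $A(z)$ is
invertible, preserves the span of each block and intertwines the $C_m$. This
proves the formula for $G_S$ and the claim about the $k$-degree.

Suppose that $\varphi$ is the top coefficient of a singular vector
$\tilde v\in L(z)\otimes\F$. The component of $\tilde v$ along the
$\alpha_k$-string through the highest weight is \eqref{sing}. The vector
$f^{y+h}\tilde v$ is killed by $e$, and also by the other $e_a$, which commute
with $f$. Since $\F$ is integrable, the first tensor factors of this vector are
killed by a power of $e$. Hence it is a singular vector of
$L(\sigma z)\otimes\F$, and $A(z)\varphi\in\K(\sigma z)$.

By Lemma \ref{split lem} and \eqref{A}, we have $A(z)H(z)=H(\sigma z)A(z)$. So
$A(z)J_S(z)$ is a combination of those $J_{S'}(\sigma z)$ for which
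$D_{S'}=D_{\sigma S}$ identically. By \eqref{shift}, all these $S'$ have the same
$k$-degree as $S$. Comparing the terms of this degree by means of
\eqref{initial}, we obtain the formula for $J_S$.
\end{proof}

\section{Construction of bases}\label{res sec}
We first treat a single resonance and then intersect $N$ of them.

\subsection{One resonance}
Fix a positive real root $\alpha_{ab}$ and an integer $r\geq1$. Let $\Pi$ be the
hyperplane $z_a-z_b=r$ in the space of parameters. Let $\B$ be the set of states
such that $\pi_a(m)-\pi_b(m)>0$ for all $m$. This set is the same for all
$z\in\Pi$.

\begin{prop}\label{one res}
Let $z^0\in\Pi$, and suppose that $\alpha_{ab}$ is a simple root of the system of
roots integral for $z^0$. Then there is a family of subspaces $\N(z)\subset\F$,
graded by charge and weight and depending regularly on $z\in\Pi$ near $z^0$,
with the following properties.
\begin{enumerate}
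\item[(i)] We have $\K(z^0)\subset\N(z^0)$.
\item[(ii)] The vectors $J_S$, $S\in\B$, have no pole along $\Pi$, and they form
a basis of $\N(z)$ for generic $z\in\Pi$.
\item[(iii)] The space $\N(z^0)$ has a basis of the form
\begin{equation}\label{reduced}
\ket S+\sum_{S'\succ S,\ S'\notin\B}g_{S,S'}\ket{S'},\qquad S\in\B.
\end{equation}
\end{enumerate}
\end{prop}
\begin{proof}
We use induction on $b-a$. Note that a family of vectors indexed by $\B$ and
unitriangular for $\succ$ can be brought to the form \eqref{reduced} by
elimination.

Let $b=a+1$, and take $k=a$ in Section \ref{sl2 sec}. Let $V_r$ be the
$r$-dimensional quotient of $M_r$. Define $\N$, independently of $z$, as the
space of top coefficients of $\slt$-singular vectors in $V_r\otimes\F$. The
$\alpha_k$-string through the highest weight of $L(z^0)$ is $V_r$, which gives
(i). For $S\in\B$ the path $\pi_k-\pi_{k+1}$ stays positive, so the pole in
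\eqref{CG} is not met and $G_S$ is regular on $\Pi$. By the Clebsch--Gordan
rule, these $G_S$ form a basis of $\N$. This gives (iii).

By \eqref{initial}, the components of $J_S$ of successive $k$-degrees are
computed from $G_S$ by means of the equation
$$
(H^{\rm in}-D_S)J_S=T^{\rm out}J_S.
$$
The vector $\theta$ which defines the $k$-degree is parallel to $\Pi$. By
\eqref{shift}, at a generic point of $\Pi$ the operator $H^{\rm in}-D_S$ is
invertible in all $k$-degrees larger than that of $S$. Hence $J_S$ has no pole
along $\Pi$. The space $\N$ is graded by the $k$-degree, and by Lemma
\ref{split lem} it is preserved by $H^{\rm in}$ and $T^{\rm out}$. Hence
$J_S\in\N$, and (ii) follows.

Now let $b>a+1$. Choose $k$ with $(\alpha_{ab},\alpha_k)>0$. The root $\alpha_k$
is not integral for $z^0$, since otherwise two distinct simple roots of the
integral system would have a positive scalar product. Therefore $\sigma$ maps
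the positive roots integral for $z^0$ onto those integral for $\sigma z^0$. The
root $\alpha_{a'b'}$, where $a'=\sigma a$ and $b'=\sigma b$, is simple in the
latter system, and $b'-a'<b-a$. The induction hypothesis provides a family $\N'$
for the hyperplane $\sigma\Pi$, the point $\sigma z^0$ and the set
$\B'=\sigma\B$. Put
$$
\N(z)=A(z)^{-1}\N'(\sigma z).
$$
Properties (i) and (ii) follow from Lemma \ref{refl lem}.

To prove (iii), we observe that $\B'$ is stable under inner moves. Indeed, an
inner move lowers the paths with index congruent to $k$, raises those with index
congruent to $k+1$, and fixes the others. Since $(\alpha_{a'b'},\alpha_k)<0$, we
have $a'\not\equiv k$ and $b'\not\equiv k+1$. Thus $\pi_{a'}-\pi_{b'}$ does not
decrease.

This has two consequences. First, in the basis \eqref{reduced} of
$\N'(\sigma z^0)$ every $S'$ has larger $k$-degree than $S$. Second, in each
$k$-degree the vectors $G_S(\sigma z^0)$, $S\in\B'$, span the same space as the
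vectors $\ket S$, $S\in\B'$. So $\N'(\sigma z^0)$ has a basis whose terms of
least $k$-degree are these $G_S(\sigma z^0)$. By Lemma \ref{refl lem}, the space
$\N(z^0)$ has a basis
$$
G_S(z^0)+(\text{terms of larger $k$-degree}),\qquad S\in\B.
$$
Order the states first by $k$-degree and then by $\succ$. We see that the
coordinate projection from $\N(z^0)$ to the span of the $\ket S$, $S\in\B$, is
an isomorphism.

The same is then true for $z\in\Pi$ near $z^0$, and the preimage of $\ket S$ in
$\N(z)$ depends regularly on $z$. By (ii), this preimage has the form
\eqref{reduced} for generic $z\in\Pi$. By continuity it has this form at $z^0$.
\end{proof}

\subsection{Minimal models}
Fix any strictly increasing $\theta$, for example $\theta_a=an/N$.

\begin{thm}\label{basis thm}
For every Burge state $S$ there is a unique vector $v_S\in\M^{\xi,\eta}$ such
that $v_S-\ket S$ is a combination of states which violate \eqref{burge}. All
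these states $S'$ satisfy $\wt S'=\wt S$ and $\deg_\theta S'>\deg_\theta S$. The
vectors $v_S$ form a basis of $\M^{\xi,\eta}$.
\end{thm}
\begin{proof}
Since $p$ and $u$ are coprime, the simple roots of the integral system of $\xi$
are
$$
\alpha_{1,2},\ \dots,\ \alpha_{N-1,N},\ \alpha_{N,1+uN}.
$$
Let $\varphi\in\M^{\xi,\eta}$ be non-zero, and let $S$ be a state of least
$\deg_\theta$ among those which occur in $\varphi$. Apply Proposition
\ref{one res} with $z^0=\xi$ to each of the $N$ roots. By (i) and (iii), the
state $S$ lies in each of the corresponding sets $\B$. By Lemma \ref{path lem},
it is a Burge state.

It follows that the coordinate projection from $\M^{\xi,\eta}$ to the span of
the Burge states is injective. It preserves $\wt$, and by Theorem
\ref{char thm} the two spaces have the same character. Hence it is bijective.
Let $v_S$ be the preimage of $\ket S$. The only Burge state which occurs in
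$v_S$ is $S$, so all the other states in $v_S$ have larger $\deg_\theta$.
\end{proof}

\begin{rem}
Take $N=2$, $n=1$, $p=2$, $u=3$, $r=(1,1)$, $s=(4,1)$ and $\eta-\xi=(3,0)$. This
is the Lee--Yang model. The states with one box are $S=(\emptyset,(1))$ and
$S'=((1),\emptyset)$, and only $S$ is a Burge state. We normalize both vectors
by applying $\psi_{a,c_a}\psi^*_{a,c_a-1}$ to the state without boxes. Then
$T\ket S=-\ket{S'}$ and $D_{S'}(\xi)-D_S(\xi)=1-3\kappa=-1$. Hence
$J_S(\xi)=\ket S+\ket{S'}$. This is the Heisenberg descendant of the state
without boxes, and so it equals $v_S$.
\end{rem}

\end{document}
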